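\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bI}{\mathbf I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bv}{\mathbf v}
\newcommand{\su}{\mathsf u}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Integrals of motion for $\mathcal W_{q,t}(D_l)$]
{A short proof of the commutativity of integrals of motion
for $\mathcal W_{q,t}(D_l)$}
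\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jimbo and Kojima showed that the non-local integrals of motion of the deformed
$W$-algebra $\mathcal W_{q,t}(D_l)$ commute with one another and with all local
integrals of motion. We give a short proof of both statements. We show that the
first local integral $\bI_1$ has simple spectrum on each graded component of the
Fock space for generic parameters, so that only commutators with $\bI_1$ have to
be computed. For the non-local integrals this takes one residue and one shift of
contour.
\end{abstract}

\maketitle

\section{Introduction}

The quantum KdV theory of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} has two
families of conserved charges, the local and the non-local integrals of motion
(IMs). Both families have analogs for the deformed $W$-algebras of type $A$
\cite{FKSW,KS}. There each family comes from the transfer matrices of a quantum
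toroidal algebra \cite{FJM1}, and a residue computation shows that the two
families commute with each other \cite{KS,FJM2}.

For the algebra $\mathcal W_{q,t}(D_l)$ of \cite{FR}, Feigin, Jimbo, Mukhin and
Vilkoviskiy \cite{FJMV} constructed commuting local IMs $\bI_M$. Non-local IMs
$\bG_N(\vartheta)$ were defined by Jimbo and Kojima \cite{JK1}, who proved in
\cite{JK2} that
\[
[\bG_{N_1}(\vartheta_1),\bG_{N_2}(\vartheta_2)]=0,\qquad
[\bI_M,\bG_N(\vartheta)]=0 .
\]
They derive the first relation from a theta function identity, proved by a double
induction. For the second they classify the iterated residues in $M$ variables by
Young tableaux and cancel them family by family. We know of no other proof.

In this paper both relations are deduced from one fact: for generic parameters,
$\bI_1$ has simple spectrum in each degree. Operators of degree zero which commute
with $\bI_1$ therefore commute with each other. Neither the theta function
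identity of \cite{JK2} nor iterated residues are needed.

It is a familiar device to prove that integral operators commute by exhibiting a
common eigenbasis; see \cite[\S8]{NS} and \cite[\S4]{RR} for examples in
Macdonald theory. In type $A$, simplicity of the spectrum of $\bI_1$ was shown in
\cite[\S5.1]{FJM1} by sending the elliptic nome $p$ to zero. That argument is not
available in type $D$, where $p=t^{l-2}$ is not a free parameter. We expand around
$t=q$ instead. The eigenvalues then become sums of one-particle energies, and we
prove that these energies are linearly independent over $\Q$.

Two commutators remain. For $[\bI_1,\bG_N(\vartheta)]$ we pair residues as in
\cite[\S6.2]{JK2}, by the usual mechanism of screening currents \cite{FR,FJMV}.
We integrate currents of different colors over well separated circles, which
removes the secondary poles met in \cite{JK2}. The relation $[\bI_1,\bI_M]=0$
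involves no screening currents and is known from \cite{FJMV}. We include a proof
by the method of \cite{FJMV,FJM3}, so that the paper is self-contained.

The text is arranged as follows. Section~\ref{sec:W} sets up the currents, and
Section~\ref{sec:main} defines the IMs and states the theorems. They are proved in
Section~\ref{sec:proof}. Appendix~\ref{app:normal} describes products of
$W$-currents, and Appendix~\ref{app:local} proves $[\bI_1,\bI_M]=0$.

\medskip
\noindent\textit{Notation.}\quad
Let $l\ge4$, $q=e^{-2\pi\sqrt{-1}/\tau}$ and $t=q^\beta$, with $|q|,|t|<1$. We put
\[
s=q^{\beta/2},\quad q_1=q^{1-\beta},\quad q_2=t,\quad q_3=q^{-1},\quad p=t^{l-2},
\quad \ul{dz}=\frac{dz}{2\pi\sqrt{-1}\,z},
\]
and
\begin{gather*}
(z_1,\dots,z_r;q)_\infty=\prod_{i=1}^r\prod_{j\ge0}(1-z_iq^j),\qquad
\Theta_q(x)=(x,q/x,q;q)_\infty,\\
\theta(u)=q^{u(u-1)/2}\Theta_q(q^u)=-\theta(u+1).
\end{gather*}
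The operators also depend on a weight $\lambda\in\C^l$. The triples
$(\log q,\log t,\lambda)$ form a convex domain, denoted by $\cP$. Analytic
statements about operators refer to their matrix elements.

\section{Deformed $W$-algebra $\mathcal W_{q,t}(D_l)$}\label{sec:W}

Let $\ep_1,\dots,\ep_l$ be a basis of $\C^l$, orthonormal for a bilinear form
$(\ ,\ )$. Put
\[
\al_0=-\ep_1-\ep_2,\qquad \al_i=\ep_i-\ep_{i+1}\quad(1\le i<l),\qquad
\al_l=\ep_{l-1}+\ep_l .
\]
Then $\sum_ia_i\al_i=0$, where $(a_0,\dots,a_l)=(1,1,2,\dots,2,1,1)$. We write
$i\sim j$ if $(\al_i,\al_j)=-1$, and $\bar Q\subset\bar P$ for the root and weight
lattices of $D_l$. Let
$I=\{1\prec\dots\prec l\prec\bar l\prec\dots\prec\bar1\}$ and
$\ep_{\bar i}=-\ep_i$.

Let $C(s)$ be the matrix of size $l+1$ with entries $s+s^{-1}$ for $i=j$, $-1$ for
$i\sim j$, and $0$ otherwise. It is invertible for $0<|s|<1$, because the adjacency
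matrix of an affine Dynkin diagram has its spectrum in $[-2,2]$.

\subsection{Basic $W$-currents}

The Fock space is $\F=\C[y_{i,-r}\mid 0\le i\le l,\ r>0]=\bigoplus_{d\ge0}\F_d$,
where $y_{i,-r}$ has degree $r$. Each $\F_d$ is finite-dimensional. For $r>0$ put
\begin{equation}\label{eq:osc}
y_{i,r}=-\frac{s^r}{r}(1-q_1^r)(1-q_3^r)
\sum_j\bigl(C(s^r)^{-1}\bigr)_{i,j}\frac{\partial}{\partial y_{j,-r}},
\end{equation}
and let $Y_i(z)=\no{\exp\sum_{r\ne0}y_{i,r}z^{-r}}$. We take one copy
$\F(\lambda)$ of $\F$ for each $\lambda$, and put $\su_k=q^{(\ep_k,\lambda)}$ for
$k\in I$. The basic $W$-current acts on $\F(\lambda)$ by
\[
\bT_1(w)=\sum_{k\in I}\La_k(w),\qquad
\La_k(w)=\su_k\,\no{\prod_{i=0}^lY_i(s^{m_{k,i}}w)^{(\ep_k,\al_i)}} .
\]
The integers $m_{k,i}$ are read off from the following list of the products, in
which $Y_{i,m}=Y_i(s^mw)$:
\[
\begin{array}{ll}
Y_{1,1-l}\,Y_{0,3-l}^{-1}&(k=1),\\[3pt]
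Y_{2,2-l}\,Y_{0,3-l}^{-1}\,Y_{1,3-l}^{-1}&(k=2),\\[3pt]
Y_{k,k-l}\,Y_{k-1,k+1-l}^{-1}&(3\le k\le l-2),\\[3pt]
Y_{l-1,-1}\,Y_{l,-1}\,Y_{l-2,0}^{-1}\qquad&(k=l-1),\\[3pt]
Y_{l,-1}\,Y_{l-1,1}^{-1}&(k=l).
\end{array}
\]
The product for $\bar k$ is obtained from that for $k$ by
$Y_{i,m}\mapsto Y_{i,-m}^{-1}$.

\subsection{Root currents}

Put
\[
A_i(z)=q^{(\al_i,\lambda)}\,\no{Y_i(sz)Y_i(s^{-1}z)\prod_{j\sim i}Y_j(z)^{-1}}.
\]
We draw an arrow $k\to k'$ of color $i$ when $\ep_k-\ep_{k'}=\al_i$. There are two
arrows of each color:
\begin{gather*}
\bar2\to1,\quad \bar1\to2\quad(i=0),\qquad
l-1\to\bar l,\quad l\to\ol{l-1}\quad(i=l),\\
i\to i+1,\quad \ol{i+1}\to\bar i\quad(1\le i<l).
\end{gather*}
Each $k$ with $(\ep_k,\al_i)\ne0$ lies on exactly one arrow of color $i$. The list
above shows that for every arrow $k\to k'$ of color $i$
\begin{equation}\label{eq:arrow}
A_i(z)=\no{\La_k(s^{-m_{k,i}-1}z)\,\La_{k'}(s^{1-m_{k',i}}z)^{-1}} .
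\end{equation}
The two arguments coincide if $i\ne0$. If $i=0$ they are $s^{2-l}z$ and $s^{l-2}z$.

Define an $I\times I$ matrix $U(t)$ as follows. Start with the entries $1$, $1-t$,
$0$ for $k=k'$, $k\prec k'$, $k\succ k'$, respectively. Then, for $1\le i\le l$,
subtract $t^{l-i}$ at the position $(i,\bar i)$ and $t^{i+1-l}$ at the position
$(\bar i,i)$.

\begin{lem}\label{lem:gram}
Write $\La_k(w)=\su_k\,\no{\exp\sum_{r\ne0}b_{k,r}w^{-r}}$. For $r>0$ we have
\[
[b_{k,r},b_{k',-r}]=-\frac1r(1-q_1^r)(1-q_3^r)\,g_{k,k'}(t^r),\qquad
g_{k,k'}(t)=U_{k,k'}(t)-\frac{1-t}{1-t^{l-2}} .
\]
\end{lem}

\begin{proof}
Let $v_k(s)$ be the column vector with entries $(\ep_k,\al_i)s^{m_{k,i}}$. By
\eqref{eq:osc} the first formula holds with
$g_{k,k'}=s\,v_k(s^{-1})^{\mathsf T}C(s)^{-1}v_{k'}(s)$. For an arrow $k\to k'$ of
color $i$, \eqref{eq:arrow} says that
$s^{-m_{k,i}-1}v_k(s)-s^{1-m_{k',i}}v_{k'}(s)$ is the $i$-th column of $C(s)$. Hence
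\[
s^{-m_{k,i}-1}g_{n,k}-s^{1-m_{k',i}}g_{n,k'}=(\ep_n,\al_i)\,s^{1-m_{n,i}}
\qquad(n\in I).
\]
The equations with $i\neq0$ determine each row of $g$ up to an additive constant.
Those with $i=0$ fix the constant, since $p\ne1$. Substitution shows that the
stated matrix solves them.
\end{proof}

\subsection{Screening currents}

Let $e^{Q_i}:\F(\lambda)\to\F(\lambda+(1-\beta)\al_i)$ be the identity map of $\F$.
Normal ordering places it to the left of all functions of $\lambda$. The screening
current is $S_i(z)=e^{Q_i}z^{(\al_i,\lambda)+1-\beta}S_i^{osc}(z)$, where
$S_i^{osc}(z)$ is the normally ordered exponential of oscillators determined by
\begin{equation}\label{eq:AS}
A_i(z)=q_1^{-1}\,\no{S_i(q^{1/2}z)\,S_i(q^{-1/2}z)^{-1}} .
\end{equation}
From \eqref{eq:osc} we get, with $x=w/z$,
\begin{equation}\label{eq:SS}
S_i(z)S_j(w)=z^{(1-\beta)(\al_i,\al_j)}\,\no{S_i(z)S_j(w)}\times
\begin{cases}
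(1-x)(tx;q)_\infty/(qx/t;q)_\infty&(i=j),\\
(qx/s;q)_\infty/(sx;q)_\infty&(i\sim j),\\
1&\text{otherwise}.
\end{cases}
\end{equation}
Likewise, $\La_k(w)S_i(z)$ and $S_i(z)\La_k(w)$ are the expansions, for large and
for small $w/z$, of the same expression
\begin{equation}\label{eq:LS}
\phi(s^{m_{k,i}}w/z)^{(\ep_k,\al_i)}\,\no{\La_k(w)S_i(z)},\qquad
\phi(x)=\frac{1-q_1^{1/2}x}{1-q_1^{-1/2}x}.
\end{equation}

\begin{rem}
We have written the currents in the variables $Y_i$ of \cite{FR}. In
\cite{FJMV,JK2} they are obtained from a module over a comodule algebra.
Lemma~\ref{lem:gram} reproduces the contractions of the dressed currents
$\boldsymbol\varLambda_k$ in \cite[\S3.1, Appendix~B]{JK2}. The matrix $g$ has rank
$l+1$ by Lemma~\ref{lem:minors}, so in either construction these currents generate
all $l+1$ bosons. The two constructions are therefore isomorphic.

The parameters $\nu_j$ of \cite{JK2} are given by $\lambda=\sum_{j=1}^l\nu_j\al_j$;
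in that paper the letter $\su_j$ serves for both $q^{(\ep_j,\lambda)}$ and
$q^{\nu_j}$. The constant in \eqref{eq:AS} and the shifts for the arrow $\bar1\to2$
are those used in the proof there \cite[Lemma~6.2]{JK2}. In \cite[\S3]{JK2} they
are printed with the opposite exponents.
\end{rem}

\section{Main results}\label{sec:main}

\subsection{Local integrals of motion}

For $M\ge1$ put
\begin{gather*}
F_M(w_1,\dots,w_M)=\bT_1(w_1)\cdots\bT_1(w_M)\prod_{a<b}\omega(w_b/w_a),\qquad
\omega(x)=\frac{\Theta_p(x)\Theta_p(x/t)}{\Theta_p(q_1x)\Theta_p(q_3x)},\\
\bI_M=\int_{|w_1|=\dots=|w_M|=1}F_M(w_1,\dots,w_M)\prod_a\ul{dw_a}.
\end{gather*}
Here $F_M$ is regarded as a meromorphic function. For $|t|<|q|$ it is regular on
the torus, and $\bI_M$ is holomorphic in the parameters
(Appendix~\ref{app:normal}). At $|t|=|q|$ poles reach the torus, and for
$|t|\ge|q|$ the operator $\bI_M$ is defined by analytic continuation. This is the
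convention of \cite{FJMV}, and it underlies the reduction to large $\beta$ in
\cite[\S6]{JK2}. Each $\bI_M$ preserves $\F_d$. The operator $\bI_1$ is the
constant term of $\bT_1(w)$, and is holomorphic on all of $\cP$.

\subsection{Non-local integrals of motion}

For $v=(v_0,\dots,v_l)$ write $\bv=\sum_iv_i\al_i$. Let $X_l$ be the space of entire
functions $\vartheta(v)$ which have period $1$ in each $v_i$, and are multiplied by
$e^{-2\pi\sqrt{-1}((\al_i,\bv-\lambda)+\tau)}$ under $v_i\mapsto v_i+\tau$.

Let $N\ge1$ and $\vartheta\in X_l$. Take variables $z_{i,a}=q^{u_{i,a}}$ with
$0\le i\le l$ and $1\le a\le Na_i$, and put $\ol u_i=\sum_au_{i,a}$. Define
\[
\mathbf h_N=
\frac{\prod_i\prod_{a<b}\theta(u_{i,a}-u_{i,b}+\beta)\,\theta(u_{i,a}-u_{i,b})}
{\prod_{i<j,\ i\sim j}\prod_{a,b}\theta(u_{i,a}-u_{j,b}+\beta/2)}\;
\vartheta(\ol u_0,\dots,\ol u_l).
\]
The non-local IMs of \cite{JK1,JK2} are
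\begin{equation}\label{eq:G}
\bG_N(\vartheta)=\int_{|z_{i,a}|=1}\Phi(z)\prod_{i,a}\ul{dz_{i,a}},\qquad
\Phi(z)=\mathbf h_N\cdot\prod_{i,a}S_i(z_{i,a}),
\end{equation}
with the factors in lexicographic order. They act on $\F(\lambda)$, because
$\sum_ia_i\al_i=0$. Each $u_{i,a}$ occurs in $4Na_i-2$ factors $\theta$, so
$\mathbf h_N$ has period $1$ in each $u_{i,a}$.

\begin{lem}\label{lem:integrand}
As $\vartheta$ runs over $X_l$, the integrand $\Phi(z)$ runs over the span of the
four operators $\Delta(z)\,\chi_\Gamma(z)\,\no{\prod_{i,a}S_i^{osc}(z_{i,a})}$,
$\Gamma\in\bar P/\bar Q$, where
\begin{align*}
\Delta(z)&=\frac{\prod_i\prod_{a\ne b}(z_{i,a}/z_{i,b},\,tz_{i,a}/z_{i,b};q)_\infty}
{\prod_{i<j,\ i\sim j}\prod_{a,b}(sz_{i,a}/z_{j,b},\,sz_{j,b}/z_{i,a};q)_\infty},\\
\chi_\Gamma(z)&=\sum_{\gamma\in\Gamma}q^{(\gamma+\lambda,\gamma+\lambda)/2}
\prod_{i,a}z_{i,a}^{-(\gamma,\al_i)} .
\end{align*}
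\end{lem}

\begin{proof}
Number the variables as $z_m=q^{u_m}$ in their order of appearance, and let
$\al(m)$ be the root attached to $z_m$. The infinite products in \eqref{eq:SS} and
in $\mathbf h_N$ combine to a constant multiple of $\Delta$. Up to a non-zero
constant, the remaining scalar factor is $\vartheta$ times $q$ to the power
\[
\sum_mu_m\bigl((\al(m),\lambda)+1-\beta\bigr)
+\frac12\sum_{m<n}(\al(m),\al(n))\bigl((u_m-u_n)^2+(1-\beta)(u_m+u_n)\bigr).
\]
Since $\sum_{n\ne m}(\al(m),\al(n))=-2$, this exponent equals
$(\lambda,\bv)-(\bv,\bv)/2$ with $v_i=\ol u_i$.

So consider $\chi(v)=q^{(\lambda,\bv)-(\bv,\bv)/2}\vartheta(v)$. The condition on
$\vartheta$ under $v_i\mapsto v_i+\tau$ says that $\chi$ is $\tau$-periodic, that
is, $\chi=\sum_{n\in\Z^{l+1}}c_nq^{-\sum n_iv_i}$. Invariance under
$v\mapsto v+(a_0,\dots,a_l)$ gives $c_n=0$ unless $\sum a_in_i=0$. Thus
$\chi=\sum_{\gamma\in\bar P}c_\gamma q^{-(\gamma,\bv)}$. The $1$-periodicity of
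$\vartheta$ now reads $c_{\gamma+\al_i}=q^{(\gamma+\lambda,\al_i)+1}c_\gamma$. It
means that $c_\gamma q^{-(\gamma+\lambda,\gamma+\lambda)/2}$ depends only on
$\gamma$ modulo $\bar Q$.
\end{proof}

We denote the integrals of these four operators by $\bG_{N,\Gamma}$. They are
holomorphic on $\cP$, since $|s|<1$. They preserve $\F_d$, since
$\Delta\chi_\Gamma$ is invariant under a common rescaling of the variables.

\subsection{Main theorems}

The following are Theorems 4.3 and 4.4 of \cite{JK2}.

\begin{thm}\label{thm:GG}
For all $N_1,N_2\ge1$ and $\vartheta_1,\vartheta_2\in X_l$ we have
\[
[\bG_{N_1}(\vartheta_1),\bG_{N_2}(\vartheta_2)]=0 .
\]
\end{thm}

\begin{thm}\label{thm:IG}
For all $M,N\ge1$ and $\vartheta\in X_l$ we have
\[
[\bI_M,\bG_N(\vartheta)]=0 .
\]
\end{thm}

\section{Proof of Theorems \ref{thm:GG} and \ref{thm:IG}}\label{sec:proof}

\subsection{Outline of proof}

We use three properties of $\bI_1$.

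\begin{prop}\label{prop:I1G}
We have $[\bI_1,\bG_N(\vartheta)]=0$ for all $N\ge1$ and $\vartheta\in X_l$.
\end{prop}

\begin{prop}\label{prop:simple}
For each $d$ there is a point of $\cP$ at which $\bI_1$ has $\dim\F_d$ distinct
eigenvalues on $\F_d$.
\end{prop}

\begin{prop}[\cite{FJMV}]\label{prop:I1I}
We have $[\bI_1,\bI_M]=0$ for all $M\ge1$.
\end{prop}

They are proved in Sections~\ref{sec:I1G} and \ref{sec:simple} and in
Appendix~\ref{app:local}, respectively.

\begin{proof}[Proof of Theorems \ref{thm:GG} and \ref{thm:IG}]
By Lemma~\ref{lem:integrand} it is enough to treat the operators $\bG_{N,\Gamma}$.
Fix $d$. The discriminant of the characteristic polynomial of $\bI_1$ on $\F_d$ is
holomorphic on $\cP$. By Proposition~\ref{prop:simple} it is non-zero on a dense
open set. On that set the $\bG_{N,\Gamma}$ are diagonal in an eigenbasis of
$\bI_1$, by Proposition~\ref{prop:I1G}. Hence they commute there, and by continuity
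on all of $\cP$. Using Proposition~\ref{prop:I1I} as well, we obtain in the same
way $[\bI_M,\bG_{N,\Gamma}]=0$ for $|t|<|q|$. This identity persists under analytic
continuation.
\end{proof}

\subsection{Proof of $[\bI_1,\bG_N(\vartheta)]=0$}\label{sec:I1G}

Since $\bI_1$ and $\bG_{N,\Gamma}$ are holomorphic on $\cP$, we may assume that
$|s|<|q|^{3l+2}$. Consider the torus $\mathbb T$ and the region
$\mathcal U\supset\mathbb T$ given by
\[
\mathbb T:\ |z_{i,a}|=|q|^{3i},\qquad\qquad
\mathcal U:\ |q|^{3i+1}\le|z_{i,a}|\le|q|^{3i}.
\]
On $\mathcal U$ we have $|s/q|<|z_{j,b}/z_{i,a}|<|q|$ for $i<j$. Therefore
\begin{equation}\label{eq:sep}
z_{j,b}/z_{i,a}\ne s^n,\ s^nq^{\pm1}\qquad(z\in\mathcal U,\ i\ne j,\ n\in\Z).
\end{equation}
By Lemma~\ref{lem:integrand}, $\Phi$ is holomorphic as long as all ratios of the
variables have modulus between $|s|$ and $|s|^{-1}$. So it is holomorphic on
$\mathcal U$, and in \eqref{eq:G} we may integrate over $\mathbb T$.

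By \eqref{eq:LS}, inserting $\La_k(w)$ at any place in the product $\Phi(z)$ gives
one and the same rational function of $w$. For generic $z$ its poles in $\C^\times$
are simple, and there is one for each $(i,a)$ with $(\ep_k,\al_i)\ne0$. Let
$R_{k,i,a}(z)$ be the residue of $\La_k(w)\Phi(z)\,dw/w$ at this pole. The products
$\bI_1\Phi$ and $\Phi\,\bI_1$ are integrals over a large and a small circle in $w$,
so
\begin{equation}\label{eq:comm}
[\bI_1,\Phi(z)]=\sum_{i,a}\ \sum_{k\to k'\text{ of color }i}
\bigl(R_{k,i,a}(z)+R_{k',i,a}(z)\bigr).
\end{equation}

\emph{Each $R_{k,i,a}$ is holomorphic on $\mathcal U$.} A singularity can occur
only where the pole attached to $(i,a)$ meets the pole attached to another pair
$(j,b)$. By \eqref{eq:LS} the latter lies at $w=s^nq^{\pm1/2}z_{j,b}$, where the
integer $n$ and the sign depend only on $k$ and $j$. For $j\ne i$ the two poles do
not meet, by \eqref{eq:sep}. For $j=i$ the factor $\phi^{\pm1}$ attached to $(i,b)$
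contributes a simple pole at $z_{i,a}=z_{i,b}$, and this is cancelled by a zero of
$\Delta$.

\emph{The two ends of an arrow cancel.} Let $k\to k'$ have color $i$. The residues
of $\La_k(w)S_i(z)\,dw/w$ and of $\La_{k'}(w)S_i(z)\,dw/w$ are, respectively,
\begin{align*}
B(z)&=(q_1-1)\,\no{\La_k(s^{-m_{k,i}-1}q^{1/2}z)\,S_i(z)},\\
B'(z)&=(q_1^{-1}-1)\,\no{\La_{k'}(s^{1-m_{k',i}}q^{-1/2}z)\,S_i(z)} .
\end{align*}
Comparing \eqref{eq:arrow} with \eqref{eq:AS} at the argument $q^{1/2}z$, we find
$B'(qz)=-B(z)$. Now $R_{k,i,a}$ and $R_{k',i,a}$ are obtained from $\Phi$ by
replacing $S_i(z_{i,a})$ with $B(z_{i,a})$ and $B'(z_{i,a})$. Since $\mathbf h_N$
has period $1$ in $u_{i,a}$, it follows that
\[
R_{k',i,a}(z)\big|_{z_{i,a}\mapsto qz_{i,a}}=-R_{k,i,a}(z).
\]
The shift $z_{i,a}\mapsto qz_{i,a}$ moves $\mathbb T$ within $\mathcal U$, so it
does not change the integral of $R_{k',i,a}$. Hence every summand of
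\eqref{eq:comm} has integral zero over $\mathbb T$. This proves
Proposition~\ref{prop:I1G}. \qed

\subsection{The spectrum of $\bI_1$}\label{sec:simple}

For $K\subset I$ let $g_K$ and $U_K$ denote the principal submatrices of $g(t)$ and
$U(t)$.

\begin{lem}\label{lem:minors}
We have
\[
g_{k,k}=\frac{t-p}{1-p},\qquad
\det g_{\{1,\dots,l\}}=\frac{t^l-p}{1-p},\qquad
\det g_{\{1,\dots,l,\bar l\}}=-(1-t^2)\frac{t^{l-1}+p}{1-p}.
\]
None of these vanishes for $0<|t|<1$.
\end{lem}

\begin{proof}
Let $\sigma$ be the sum of the entries of $U_K^{-1}$, and put
$\delta=1-(1-t)\sigma$. As $g-U$ has constant entries,
$\det g_K=\det U_K\cdot(\delta-p)/(1-p)$. The pair $(\det U_K,\delta)$ equals
$(1,t)$ if $K$ has one element, and $(1-t^2,-1)$ if $K=\{l,\bar l\}$. Now adjoin
$l-1,\dots,1$ in turn to $\{l\}$ or to $\{l,\bar l\}$. Each step adds a first row
$(1,1-t,\dots,1-t)$, with zeros below its first entry. This preserves $\det U_K$
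and replaces $\sigma$ by $1+t\sigma$, that is, $\delta$ by $t\delta$.
\end{proof}

Fix a transcendental $q$ with $|q|<1$, and expand in $\hbar=(1-\beta)\log q$ around
$\hbar=0$, where $t=q$. By \eqref{eq:osc}, for $r>0$ we have
\[
b_{k,-r}=x_{k,r}+O(\hbar),\qquad b_{k,r}=\hbar\,\partial_{k,r}+O(\hbar^2).
\]
Here $x_{k,r}$ lies in $V_r=\bigoplus_i\C y_{i,-r}$, and $\partial_{k,r}$ is a
linear combination of the $\partial/\partial y_{i,-r}$. Lemma~\ref{lem:gram} gives
$\partial_{k,r}x_{k',r}=(1-q^{-r})\,g_{k,k'}(q^r)$. Taking the constant term of
$\bT_1(w)$, we obtain
\begin{equation}\label{eq:expand}
\bI_1=\sum_{k\in I}\su_k+\hbar\,(L+L')+O(\hbar^2),\qquad
L=\sum_{r>0}\sum_{k\in I}\su_k\,x_{k,r}\,\partial_{k,r},
\end{equation}
where each term of $L'$ is a product of two or more $x$'s and one $\partial$. The
operator $L$ preserves the number of factors of a monomial, and $L'$ increases it.
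So $L+L'$ and $L$ have the same characteristic polynomial on $\F_d$.

Regard $\su_1,\dots,\su_l$ as indeterminates, with $\su_{\bar i}=\su_i^{-1}$, and
let $\Omega$ be an algebraic closure of $\C(\su_1,\dots,\su_l)$. The operator $L$
is a derivation which preserves each $V_r$. Let
$\xi_{r,0},\dots,\xi_{r,l}\in\Omega$ be its eigenvalues on $V_r$, with
multiplicities. Then its eigenvalues on $\F_d$ are
\begin{equation}\label{eq:sums}
\sum_{r,a}n_{r,a}\,\xi_{r,a},\qquad n_{r,a}\in\Z_{\ge0},\quad
\sum_{r,a}r\,n_{r,a}=d .
\end{equation}

\begin{lem}\label{lem:indep}
The $\xi_{r,a}$, for $r\ge1$ and $0\le a\le l$, are linearly independent over $\Q$.
\end{lem}

\begin{proof}
The restriction of $L$ to $V_r$ has the same non-zero eigenvalues as the
$I\times I$ matrix $(\su_k\,\partial_{k,r}x_{k',r})$. Hence
\begin{equation}\label{eq:char}
\prod_{a=0}^l(\xi-\xi_{r,a})=\sum_{K\subset I,\ |K|\le l+1}
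(q^{-r}-1)^{|K|}\det g_K(q^r)\;\xi^{\,l+1-|K|}\prod_{k\in K}\su_k .
\end{equation}
We make three observations.

(a) \emph{No $\xi_{r,a}$ lies in $\C$.} By Lemma~\ref{lem:minors}, the coefficient
of $\su_1\cdots\su_l$ in \eqref{eq:char} is a non-zero multiple of $\xi$. So a
constant root must be $0$. But at $\xi=0$ the coefficient of
$\su_1\cdots\su_{l-1}$ comes from $K=\{1,\dots,l,\bar l\}$ alone, and is non-zero.

(b) \emph{We have $\sum_a\xi_{r,a}=\rho_r\sum_k\su_k$, with numbers $\rho_r$ which
are linearly independent over $\Q$.} Indeed, Lemma~\ref{lem:minors} gives
\[
\rho_r=\rho(q^r),\qquad \rho(x)=-\frac{(1-x)(1-x^{l-3})}{1-x^{l-2}} .
\]
As $q$ is transcendental, a relation $\sum n_r\rho_r=0$ over $\Q$ implies
$\sum n_r\rho(x^r)=0$ identically. If $r$ is minimal with $n_r\ne0$, the Taylor
coefficient of $x^r$ in this sum is $n_r\rho'(0)\ne0$, which is absurd.

(c) Fix $k\in I$, and embed $\Omega$ into the field of Puiseux series in
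$\su_k^{-1}$ whose coefficients are algebraic functions of the other $l-1$
variables. Call a series unbounded if it contains a positive power of $\su_k$.
\emph{For each $r$ exactly one $\xi_{r,a}$ is unbounded, and it equals
$\rho_r\su_k+O(1)$.} To see this, suppose that $m$ of them are unbounded. Their
product has the same order as the $m$-th elementary symmetric function of
$\xi_{r,0},\dots,\xi_{r,l}$, which is $O(\su_k)$ by \eqref{eq:char}. By (b), one of
them already has order at least $\su_k$. So $m=1$, and (b) gives the expansion.

Now suppose that $\sum n_{r,a}\xi_{r,a}=0$ is a finite relation over $\Q$ with
$n_{r_0,a_0}\ne0$. The minimal polynomial of $\xi_{r_0,a_0}$ is a monic factor of
\eqref{eq:char}. By Gauss's lemma its coefficients are Laurent polynomials in
$\su_1,\dots,\su_l$, and by (a) they are not all constant. So one of them contains
a positive power of $\su_k$ for some $k\in I$. For this $k$ the minimal polynomial
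has an unbounded root. Its roots are conjugate, so we may choose the embedding in
(c) in such a way that $\xi_{r_0,a_0}$ is unbounded. Let $\xi_{r,a(r)}$ be the
unbounded eigenvalue for each $r$. The coefficient of $\su_k$ in the relation is
$\sum_rn_{r,a(r)}\rho_r=0$. Since $a(r_0)=a_0$, this contradicts (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
By Lemma~\ref{lem:indep} the sums \eqref{eq:sums} are distinct. So the discriminant
of $L$ on $\F_d$ is a non-zero Laurent polynomial in $\su_1,\dots,\su_l$. Choose
$\lambda$ at which it does not vanish. By \eqref{eq:expand}, the operator
$\hbar^{-1}(\bI_1-\sum_k\su_k)$ then has distinct eigenvalues on $\F_d$ for all
small $\hbar\ne0$.
\end{proof}

\appendix

\section{Normal ordering rules}\label{app:normal}

In both appendices $|t|<|q|$. Thus $1<|q_1|,|q_3|<|t|^{-1}$ and $|p|\le|t|^2$. Put
\begin{gather*}
e(x)=\prod_{i=1}^3\frac{(q_ix;p)_\infty}{(x/q_i;p)_\infty},\qquad
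\psi(x)=\frac{(1-q_1x)(1-q_3x)}{(1-x)(1-x/t)},\\
f(x)=\omega(x)e(x)=
\frac{(x,\,tx,\,p/x,\,pt/x;p)_\infty}{(x/q_1,\,x/q_3,\,p/(q_1x),\,p/(q_3x);p)_\infty}.
\end{gather*}
These functions satisfy
\begin{equation}\label{eq:ids}
\begin{gathered}
e(px)=e(x)\psi(tx)/\psi(x),\qquad \psi(t/x)=\psi(x),\\
f(px)=f(1/x),\qquad \omega(px)=\omega(t/x)=\omega(x).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:gram},
$\La_k(w_1)\La_{k'}(w_2)=\varphi_{k,k'}(w_2/w_1)\,\no{\La_k(w_1)\La_{k'}(w_2)}$,
where
\begin{equation}\label{eq:LL}
\varphi_{k,k'}(x)=
\left\{\begin{array}{ll}
e(px)&(k\prec k')\\ e(x)/\psi(x)&(k=k')\\ e(x)&(k\succ k')
\end{array}\right\}\times
\begin{cases}
\psi(t^{l-i}x)&((k,k')=(i,\bar i)),\\
\psi(t^{i+1-l}x)&((k,k')=(\bar i,i)),\\
1&\text{otherwise},
\end{cases}
\end{equation}
with $1\le i\le l$. Therefore
\begin{equation}\label{eq:F}
F_n=\sum_{k_1,\dots,k_n\in I}\ \prod_{a<b}(\omega\varphi_{k_a,k_b})(w_b/w_a)\;
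\no{\prod_a\La_{k_a}(w_a)} .
\end{equation}
By \eqref{eq:ids} we have $(\omega\varphi_{k,k'})(x)=(\omega\varphi_{k',k})(1/x)$,
so $F_n$ is symmetric. Since $f(1)=0$, each $\omega\varphi_{k,k'}$ is regular on
$|x|=1$. Hence $\bI_n$ is holomorphic for $|t|<|q|$.

\begin{lem}\label{lem:poles}
Let $a\ne b$. Among the divisors $w_b/w_a=c$ with $|c|\le1$, the function
$F_n/\omega(w_b/w_a)$ can have poles only for $c=t$ and $c=tp$, and they are
simple. Only terms with $(k_a,k_b)=(\bar1,1)$ contribute to the second pole.
\end{lem}

\begin{proof}
By symmetry we may take $(a,b)=(1,2)$. Put $x=w_2/w_1$. For $|x|\le1$ the functions
$e(px)$ and $e(x)/\psi(x)$ are regular, and $e(x)$ has only a simple pole at $t$.
It remains to consider the terms of $\bT_1(w_1)\bT_1(w_2)$ with indices
$(\bar i,i)$ or $(i,\bar i)$. Their sum is
$e(x)\Sigma(w_1,w_2)+e(px)\Sigma(w_2,w_1)$, where
\[
\Sigma(w_1,w_2)=\sum_{i=1}^l\psi(t^{i+1-l}w_2/w_1)\,\no{\La_{\bar i}(w_1)\La_i(w_2)} .
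\]
The $i$-th summand has simple poles at $x=t^{l-i}$ and $x=t^{l-i-1}$. At
$x=t^{l-i-1}$ the normally ordered products in the summands $i$ and $i+1$ agree, by
\eqref{eq:arrow} for the two arrows of color $i$. The residues of $\psi(y)\,dy/y$
at $1$ and $t$ are opposite. So these poles cancel in pairs, and $\Sigma(w_1,w_2)$
has poles only at $x=t^{l-1}=tp$ and $x=t^{-1}$. The cancellation persists after
multiplication by further currents $\La_k$.
\end{proof}

In particular, $F_n$ vanishes on $w_a=w_b$, and its poles with $|w_b/w_a|\le1$ are
among those of $\omega(w_b/w_a)$.

\section{Proof of $[\bI_1,\bI_M]=0$}\label{app:local}

By analyticity we may assume $|t|<|q|$ and $q_1\ne q_3$, so that $\omega$ has
simple poles. Write $F=F_{M+1}(w_0,w_1,\dots,w_M)$, and
\begin{align*}
J^+&=\bT_1(w_0)F_M(w_1,\dots,w_M)=F\prod_{j\ge1}\omega(w_j/w_0)^{-1},\\
J^-&=F_M(w_1,\dots,w_M)\bT_1(w_0)=F\prod_{j\ge1}\omega(w_0/w_j)^{-1}.
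\end{align*}
Then $\bI_1\bI_M$ and $\bI_M\bI_1$ are the integrals of $J^+$ and $J^-$ over
$|w_j|=1$ for $j\ge1$, with $|w_0|$ large and small, respectively. Move $w_0$ to
the unit circle. By Lemma~\ref{lem:poles} we cross the poles $w_0=w_j/c$ of $J^+$
and $w_0=cw_j$ of $J^-$, where $c=t,tp$. Put
\[
H_c(w)=F_{M+1}(w,cw,w_2,\dots,w_M)\prod_{j\ge2}\omega(w_j/w)^{-1},\qquad
\varkappa=\mathop{\rm res}_{x=t}\frac{dx}{x\,\omega(x)} .
\]
Using the symmetry of $F$ and $\omega(c/x)=\omega(x)$, we obtain
\begin{equation}\label{eq:II}
[\bI_1,\bI_M]=\int(J^+-J^-)\prod_{j=0}^M\ul{dw_j}
+M\varkappa\sum_{c=t,tp}\int\bigl(H_c(w_1)-H_c(w_1/c)\bigr)\prod_{j=1}^M\ul{dw_j},
\end{equation}
with all variables on the unit circle.

The symmetrization of $J^+-J^-$ is $F/(M+1)$ times
\[
\sum_{a=0}^M\Bigl(\prod_{b\ne a}\omega(w_b/w_a)^{-1}
-\prod_{b\ne a}\omega(w_a/w_b)^{-1}\Bigr).
\]
Up to the factor $\varkappa$, this is the sum of the residues of
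$\prod_b\omega(w_b/y)^{-1}\,dy/y$ on the elliptic curve $\C^\times/p^{\Z}$, at
$y=w_a$ and $y=w_a/t$. So the first integral in \eqref{eq:II} vanishes. The other
two vanish by Cauchy's theorem, once we show that $H_c(w_0)$ is holomorphic for
$1\le|w_0|\le|c|^{-1}$ and $|w_2|=\dots=|w_M|=1$.

\smallskip
\emph{The case $c=tp$.} Only terms with $(k_0,k_1)=(\bar1,1)$ survive in $H_{tp}$.
By \eqref{eq:ids} and \eqref{eq:LL},
$\varphi_{\bar1,k}(x)\,\varphi_{1,k}(x/(tp))=e(x)e(x/t)$ for every $k\in I$. Hence
in each term the scalar factor which depends on $x=w_j/w_0$ is
\[
e(x)f(x/t)=\frac{(x,\,tx,\,pt/x,\,pt^2/x;p)_\infty}
{(x/q_1,\,x/q_3,\,pt/(q_1x),\,pt/(q_3x);p)_\infty}.
\]
It is regular for $|tp|\le|x|\le1$.

\smallskip
\emph{The case $c=t$.} Up to a constant, $H_t(w_0)$ is the residue of
$J^+dw_1/w_1$ at $w_1=tw_0$. By Lemma~\ref{lem:poles}, its only possible poles in
the region come from the simple poles of $J^+$ at $w_j=tw_0$, $w_j=q_1w_1$ and
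$w_j=q_3w_1$, where $j\ge2$. The first is cancelled by the zero of $F$ at
$w_j=w_1$. The other two are exchanged by $q_1\leftrightarrow q_3$, so we consider
$w_j=q_1w_1$.

Write $k\le k'$ if $k\preceq k'$ and $(k,k')\ne(l,\bar l)$. This is a partial order
on $I$. Since $\varphi_{l,\bar l}=\varphi_{\bar l,l}$, formula \eqref{eq:LL} shows
that $\varphi_{k,k'}$ is regular at $t$ if $k\le k'$, and that it vanishes at
$q_1^{-1}$ and $q_3^{-1}$ otherwise. The relevant factors of a term of $J^+$ are
\[
\varphi_{k_0,k_1}(w_1/w_0)\cdot\varphi_{k_0,k_j}(w_j/w_0)\cdot
\varphi_{k_j,k_1}(w_1/w_j)\,\omega(w_1/w_j),
\]
and at the point in question the three ratios are $t$, $q_3^{-1}$ and $q_1^{-1}$.
The term contributes to the residue only if $k_0\not\le k_1$. By transitivity we
then have $k_0\not\le k_j$ or $k_j\not\le k_1$. In either case a zero of $\varphi$
cancels the pole of $\omega$ in the residue, provided that the pole at $w_1=tw_0$
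is simple.

That pole is double only for $(k_0,k_1)=(\ol{l-1},l-1)$ and $(\ol{l-2},l-2)$. We add
these two terms, keeping the other indices fixed. Their sum has a simple pole at
$w_1=tw_0$, by the proof of Lemma~\ref{lem:poles}. The preceding argument applies
to the sum, because the two terms share the same zero: both have $k_0\not\le k_j$
if $k_j\prec\ol{l-1}$, and both have $k_j\not\le k_1$ otherwise. This proves
Proposition~\ref{prop:I1I}. \qed

\end{document}
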